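\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}

\def\Z{{\mathbb{Z}}}
\def\N{{\mathbb{N}}}
\def\F{{\mathcal{F}}}
\def\C{{\mathcal{C}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wre}{\,{\rm wr}\,}

\title{Free solvable groups, rigid groups, and arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-abelian free solvable group of finite rank is regularly bi-interpretable with the ring of integers. Hence it is rich, prime and quasi-finitely axiomatizable. This confirms a conjecture of Kharlampovich, Myasnikov and Sohrabi. The same holds for all finitely generated non-abelian rigid groups, and for all groups $F/N^{(d)}$, with $F$ free of finite rank and $F/N$ virtually polycyclic, that are not virtually abelian.
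\end{abstract}

\tableofcontents

\section{Introduction}

How much does the first-order theory of a finitely generated group $G$ know about $G$? The group is \emph{first-order rigid} \cite{ALM} if every finitely generated group elementarily equivalent to $G$ is isomorphic to $G$. It is \emph{quasi-finitely axiomatizable} (QFA) \cite{Nies} if one sentence suffices for this. Khelif \cite{Khelif} observed that both properties follow from bi-interpretability with the ring $\Z$. Such a bi-interpretation also makes $G$ \emph{rich} in the sense of \cite{KMS}: whatever can be defined in $G$ in the weak second order logic can be defined in the first-order logic.

Khelif used this method for the metabelian Baumslag--Solitar groups and announced the corresponding result for free metabelian groups. Kharlampovich, Myasnikov and Sohrabi \cite[Section 14]{KMS} proved that all free metabelian groups of finite rank $n\geq2$ are bi-interpretable with $\Z$. Kharlampovich and Miasnikov \cite{KM} made this bi-interpretation regular, and recently Kharlampovich, Miasnikov and Osin \cite{KMO} obtained the same result for $\Z^m\wre\Z^n$.

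All these groups are metabelian. Less was known about the free solvable group $S_{n,d}$ of rank $n$ and class $d\geq3$. Free solvable groups of finite rank are distinguished from each other by their theories \cite{RSS}, and an $n$-generated solvable group elementarily equivalent to $S_{n,d}$ is isomorphic to it \cite{RT}. In \cite[Section 13.2]{KMS} it is asked whether $S_{n,3}$ is bi-interpretable with arithmetic, whether it is QFA, and whether it is prime. It is conjectured there that all the groups $S_{n,d}$, $d\geq 2$, are first-order rigid. The following theorem settles the three questions and the conjecture.

\begin{theorem}\label{th:free}
For all $n\geq2$ and $d\geq2$ the group $S_{n,d}$ is regularly bi-interpretable with $\Z$.
\end{theorem}

Our argument does not use freeness, and it applies to the following class of groups.

\begin{definition}
A series of normal subgroups
\begin{equation}\label{eq:series}
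G=G_0\geq G_1\geq\dots\geq G_m\geq G_{m+1}=1
\end{equation}
is \emph{admissible of length $m$} if its \emph{top} $G/G_1$ is poly-$\Z$ and, for $1\leq i\leq m$, the factor $G_i/G_{i+1}$ is abelian and torsion-free as a $\Z[G/G_i]$-module. Trivial factors are allowed.
\end{definition}

The groups having such a series with trivial top are the \emph{rigid} groups of Myasnikov and Romanovskiy \cite{MR}. They include free solvable groups, iterated wreath products of free abelian groups, and all subgroups of these.

\begin{theorem}\label{th:main}
A finitely generated group which has an admissible series and is not polycyclic is regularly bi-interpretable with $\Z$. In particular, a finitely generated rigid group is bi-interpretable with $\Z$ if and only if it is non-abelian.
\end{theorem}

The second statement was asked in \cite[Section 13.2]{KMS} for metabelian rigid groups. Polycyclic groups have to be excluded, since finitely generated torsion-free nilpotent groups are not bi-interpretable with $\Z$ \cite[Section 12]{KMS}. For groups of Magnus type we can also allow torsion in the top. As usual, $N^{(d)}$ is the $d$-th derived subgroup of $N$.

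\begin{theorem}\label{th:magnus}
Let $F$ be a free group of finite rank at least $2$, let $N$ be a normal subgroup with $F/N$ virtually polycyclic, and let $d\geq1$. If $d\geq2$ or $F/N$ is infinite, then $F/N^{(d)}$ is regularly bi-interpretable with $\Z$. In the remaining case it does not interpret $\Z$.
\end{theorem}

As in \cite{KMS}, the main task is to define the action of $\Z[G/A]$ on the last term $A$ of the series. In the metabelian case this is done by evaluating Laurent polynomials at integer points, and one needs only as many congruences as there are variables. In higher class the group ring is not commutative, and $A$ need not be a finitely generated module. We replace integer points by subgroups of finite index in $G/A$. These subgroups separate finite sets, have a \emph{bounded number of generators}, and have supplements of smaller complexity (Proposition \ref{pr:subgroups}). The bound is what makes the construction first-order.

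\section{Bi-interpretability with $\Z$}

We use the terminology of \cite[Section 2]{KMS}. In particular, a bi-interpretation is \emph{regular} if the same formulas work for all tuples of parameters from a non-empty $0$-definable set. The word ``definable'' means definable with parameters, and it is applied also to interpreted structures.

Let $G$ be generated by $\bar x=(x_1,\dots,x_n)$. Fix an effective bijective coding of group words in $\bar x$ by natural numbers. Suppose that a copy of the ring $\Z$ is interpreted in $G$. Then all arithmetical relations on this copy are definable in $G$, in particular all computably enumerable ones. For a definable normal subgroup $N$ we say that $G/N$ is \emph{definably enumerated} if the map $w\mapsto w(\bar x)N$ from codes of words to $G/N$ is definable. This does not depend on the choice of $\bar x$.

The following criterion is essentially known, see \cite{Khelif}, \cite{Nies} and \cite[Proposition 2.28]{AKNS}. We give a proof because we need regularity.

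\begin{prop}\label{pr:criterion}
Let $G=\langle\bar x\rangle$ be an infinite definably enumerated group with decidable word problem. Then the following holds:
\begin{itemize}
\item[1)] There is a formula $\Phi(\bar y)$ without parameters such that a tuple $\bar y$ in a finitely generated group $H$ satisfies $\Phi$ if and only if $\bar x\mapsto\bar y$ extends to an isomorphism $G\to H$.
\item[2)] $G$ is regularly bi-interpretable with $\Z$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\bar x$ is the only tuple of parameters used. Fix formulas of arithmetic that define concatenation of words, the length $|w|$, and the word problem $W$ of $G$. Let $\Phi(\bar y)$ state the following about our formulas, with $\bar y$ in place of $\bar x$:
\begin{itemize}
\item[a)] they interpret the non-negative part $\mathcal N$ of a discretely ordered ring, and a map $ev$ from $\mathcal N$ onto the group;
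\item[b)] concatenation and length are functions on $\mathcal N$, one has $|uv|=|u|+|v|$ and $ev(uv)=ev(u)ev(v)$, and $ev$ takes the code of $x_i^{\pm1}$ to $y_i^{\pm1}$;
\item[c)] $ev(w)=1$ if and only if $W(w)$;
\item[d)] for each $\ell\in\mathcal N$ some element of the group is not of the form $ev(w)$ with $|w|\leq\ell$.
\end{itemize}
Clearly $G\models\Phi(\bar x)$. Suppose that $H$ is finitely generated and $H\models\Phi(\bar y)$. Choose $\ell_0\in\mathcal N$ that bounds the lengths of some preimages of finitely many semigroup generators of $H$. By b), each element of $H$ is $ev(w)$ with $|w|\leq j\ell_0$ for a standard $j$. If $\nu\in\mathcal N$ were non-standard, then $\ell=\nu\ell_0$ would violate d). So $\mathcal N\simeq\N$. Now b) gives $ev(w)=w(\bar y)$, and by a) and c) the tuple $\bar y$ generates $H$ and has the same relations as $\bar x$. This proves 1).

The codes of words give an absolute interpretation $G\simeq\Gamma(\Z)$. By 1), every $\bar y\in\Phi(G)$ is an automorphic image of $\bar x$. Hence for every such $\bar y$ the same formulas give an interpretation $\Z\simeq\Delta(G,\bar y)$, and $ev$ defines an isomorphism $\Gamma(\Delta(G,\bar y))\to G$. The other composition is a copy of $\Z$ interpreted in $\Z$. Its unique isomorphism with $\Z$ is given by the recursion $k\mapsto 1+\dots+1$, so it is definable in $\Z$ uniformly in the parameters. This proves 2).
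\end{proof}

\section{Groups with admissible series}

\subsection{Preliminaries}

We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. All modules are right modules. An abelian normal subgroup $A$ of $G$ is written additively when it is viewed as a $\Z[G/A]$-module, and $\bar g$ is the image of $g$ in $G/A$.

We use standard properties of a poly-$\Z$ group of Hirsch length $h$, see \cite{Segal}. It is residually finite, has decidable word problem, and is a product $\langle s_1\rangle\cdots\langle s_h\rangle$ of infinite cyclic subgroups. Each of its subgroups is poly-$\Z$ and can be generated by $h$ elements.

Let \eqref{eq:series} be admissible. It induces admissible series on the quotients $G/G_i$ and, by intersection, on all subgroups of $G$. The group $G$ has a finite subnormal series with torsion-free abelian factors. Hence it is torsion-free and $\Z G$ has no zero divisors \cite{Higman}. Since $G$ is solvable, $\Z G$ is a left and right Ore domain \cite{Lewin}.

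The series is \emph{reduced} if all its factors, including the top, are non-trivial. A non-trivial finitely generated group with an admissible series has a reduced one: delete the repetitions, and if the top was trivial, take the first non-trivial factor as the new top. If the group is not polycyclic, then the reduced series has length $m\geq1$.

\begin{lemma}\label{le:terms}
If $i\geq1$ and $a\in G_i\smallsetminus G_{i+1}$, then $G_i=\{g\in G\mid [a,g]\in G_{i+1}\}$. Therefore all the subgroups $G_i$ are definable in $G$.
\end{lemma}

\begin{proof}
If $g\notin G_i$, then $gG_i-1$ is a non-zero element of $\Z[G/G_i]$, so it does not annihilate $aG_{i+1}$. Definability follows by descending induction on $i$.
\end{proof}

A \emph{derivation} from $G$ to a $\Z[G/A]$-module is a map with $\partial(gg')=\partial(g)\bar g'+\partial(g')$. Its restriction to $A$ is a module homomorphism. We need the following version of the Magnus embedding.

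\begin{lemma}[{\cite[Section 4]{MR}}]\label{le:embed}
Let $G$ be finitely generated, $A$ an abelian normal subgroup, and $Q=G/A\neq1$. Suppose that $\Z Q$ is an Ore domain and $A$ is a torsion-free $\Z Q$-module. Then there are derivations $\partial_1,\dots,\partial_r\colon G\to\Z Q$ such that $g\mapsto(\bar g,\partial_1g,\dots,\partial_rg)$ embeds $G$ into $Q\ltimes(\Z Q)^r=\Z^r\wre Q$.
\end{lemma}

So $A$ embeds into a free $\Z Q$-module of finite rank. Induction on the length of a reduced series also shows that a finitely generated group with an admissible series has decidable word problem.

Recall that for $H=\langle y_1,\dots,y_k\rangle\leq Q$ the left ideal $\sum\Z Q(y_i-1)$ is the kernel of the natural map $\Z Q\to\Z[Q/H]$.

\begin{lemma}\label{le:cyclic}
Let $t\in Q$ have infinite order and let $0\neq z\in\Z Q$. For all large integers $\nu$ the elements of $\supp z$ lie in distinct cosets $q\langle t^\nu\rangle$, and $z$ belongs neither to $\Z Q(t^\nu-1)$ nor to $\Z Q(t-\nu)$.
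\end{lemma}

\begin{proof}
The first two claims hold once $\nu>|j|$ for all $j$ such that $t^j=q^{-1}q'$ with $q,q'\in\supp z$. For the last one, note that $\Z Q$ is a free right $\Z[t^{\pm1}]$-module, and a non-zero coordinate of $z$ has only finitely many roots.
\end{proof}

\subsection{Separation by subgroups with few generators}

The point of the next result is that the numbers of generators do not depend on $E$.

\begin{prop}\label{pr:subgroups}
Let $Q=\langle x_1,\dots,x_n\rangle$ have a reduced admissible series of length $m\geq1$ whose top $P$ has Hirsch length $h$. Let $P^\circ$ be a normal subgroup of $P$ with $P/P^\circ\simeq\Z$, and let $Q^\circ$ be its preimage in $Q$. Then for each finite set $E\subseteq Q\smallsetminus\{1\}$ there are subgroups $H\leq Q$ and $K\leq Q^\circ$ such that:
\begin{itemize}
\item[1)] $H$ has finite index in $Q$ and $H\cap E=\emptyset$;
\item[2)] $H$ is generated by $h+m(n+2)$ elements;
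\item[3)] $K$ is generated by $h+m-1$ elements, and $Q=HK$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $m$. Let $B=Q_m$ be the last non-trivial term of the series, and put
$$
\bar Q=Q/B,\qquad \Lambda=\Z\bar Q,\qquad k=h+(m-1)(n+2).
$$
Enlarging $E$, we may assume that $E\cap B\neq\emptyset$.

For each $e\in E$ some derivation $Q\to\Lambda$ does not vanish at $e$. For $e\in B$ it is given by Lemma \ref{le:embed}, and for $e\notin B$ one can take $g\mapsto\bar g-1$. The additive group of $\Lambda$ is torsion-free, so a suitable integer linear combination $\partial$ of these derivations satisfies $\partial(e)\neq0$ for all $e\in E$. By the Ore condition there is an element
\begin{equation}\label{eq:z}
0\neq z\in\bigcap_{e\in E}\partial(e)\Lambda .
\end{equation}

\medskip\noindent
{\bf Claim.} {\it There are a finite simple $\Lambda$-module $M$, an element $v\in M$, and a subgroup $\bar K\leq Q^\circ/B$ such that:
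\begin{itemize}
\item[a)] $vz\neq0$;
\item[b)] the right ideal $J=\{f\in\Lambda\mid vf=0\}$ is generated by $k+2$ elements;
\item[c)] $\bar K$ is generated by $h+m-2$ elements, and $M$ is a cyclic $\Z\bar K$-module.
\end{itemize}}

Choose a $k$-generated subgroup $\bar H$ of finite index in $\bar Q$ such that the elements of $\supp z$ lie in distinct cosets $\bar Hq$. If $m=1$, then $\bar Q=P$; we choose $\bar H$ normal, using residual finiteness, and put $\bar K=P^\circ$. If $m>1$, we take both $\bar H$ and $\bar K$ from the induction hypothesis, so that $\bar Q=\bar H\bar K$.

Let $\Pi$ be the finite permutation group induced by $\bar Q$ on $\bar H\backslash\bar Q$. Choose a prime $p\equiv1\pmod{|\Pi|}$ that divides no non-zero coefficient of $z$. The permutation module $M_0=\mathbb F_p[\bar H\backslash\bar Q]$ is generated by the coset $v_0=\bar H$, and $v_0z\neq0$. The annihilator of $v_0$ is generated, as a right ideal, by $p$ and the $k$ elements $y-1$, where $y$ runs over the generators of $\bar H$.

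By Maschke's theorem $M_0$ is semisimple. So it has a projection onto a simple summand $M$ such that the image $v$ of $v_0$ satisfies a). The kernel of this projection is a direct summand of a cyclic module, hence cyclic. This gives b).

If $m>1$, then $M_0=v_0\Z\bar K$, which gives c). Let $m=1$. The image $\Pi^\circ$ of $P^\circ$ in $\Pi$ is normal, $\Pi/\Pi^\circ$ is cyclic, and $\mathbb F_p$ is a splitting field for $\Pi$ and $\Pi^\circ$ by the choice of $p$. In this situation the restriction of $M$ to $\Pi^\circ$ is multiplicity-free. Indeed, by Clifford's theorem $\operatorname{End}_{\Pi^\circ}(M)$ is a product of copies of a matrix algebra $\operatorname{Mat}_j(\mathbb F_p)$, which are permuted transitively by a generator of $\Pi/\Pi^\circ$. The fixed subalgebra is $\operatorname{End}_\Pi(M)=\mathbb F_p$. It is also isomorphic to the fixed subalgebra of an automorphism of one factor. This automorphism is inner, so the dimension is at least $j$, and $j=1$. Finally, a direct sum of pairwise non-isomorphic simple modules is cyclic. The claim follows.

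\medskip
Consider the derivation $\psi\colon Q\to M$, $\psi(g)=v\,\partial(g)$. The group $Q$ acts on the finite set $M$ by $u\cdot g=u\bar g+\psi(g)$. Let
$$
H=\{g\in Q\mid\psi(g)=0\}
$$
be the stabilizer of $0$. By \eqref{eq:z} and a), $\psi(e)\neq0$ for all $e\in E$. This proves 1).

Since $E$ meets $B$, the homomorphism $\psi\colon B\to M$ is non-zero, hence onto. Pick $b\in B$ with $\psi(b)=v$ and put $C=b\Lambda$. Then $C$ is normal in $Q$ and $\psi(C)=M$. Note that
\begin{equation}\label{eq:shift}
\psi(gc)=\psi(g)+\psi(c)\qquad(g\in Q,\ c\in B).
\end{equation}
So there are $c_i\in C$ with $x_ic_i\in H$. Let $f_1,\dots,f_{k+2}$ generate $J$, and put
$$
H_0=\langle x_1c_1,\dots,x_nc_n,\ bf_1,\dots,bf_{k+2}\rangle\leq H,
$$
where $bf_j$ is computed in the module $B$. The subgroup $H_0C$ contains all $x_i$, so $H_0C=Q$. In particular $H_0$ maps onto $\bar Q$. Hence $H_0\cap B$ is a $\Lambda$-submodule, and it contains $bJ$.

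Now write an arbitrary $g\in H$ as $g=g_0c$, with $g_0\in H_0$ and $c=bf\in C$. Then $vf=\psi(c)=0$, so $f\in J$ and $c\in H_0$. Thus $H=H_0$ is generated by $n+k+2=h+m(n+2)$ elements. This proves 2).

Pick $b'\in B$ such that $\psi(b')$ generates $M$ over $\Z\bar K$. Let $K$ be generated by $b'$ and preimages of the $h+m-2$ generators of $\bar K$. Then $K\leq Q^\circ$ and $K\cap B\supseteq b'\Z\bar K$, so $\psi(K\cap B)=M$. By \eqref{eq:shift}, for each $g\in Q$ there is $c\in K\cap B$ with $gc\in H$. This proves 3).
\end{proof}

\section{Bi-interpretation of $G$ with $\Z$}

In Sections \ref{se:Z}--\ref{se:proof} the group $G$ is finitely generated and has a reduced admissible series \eqref{eq:series} of length $m\geq1$.

\subsection{$\Z$ is interpretable in $G$}\label{se:Z}

Put $P=G/G_1$ and $A=G_1/G_2$. By Lemma \ref{le:terms} these groups and the action of $P$ on $A$ are interpretable in $G$. Using Lemma \ref{le:embed}, fix $a\in A$ and a homomorphism $\lambda\colon A\to\Z P$ with $\lambda(a)\neq0$. Call $t\in P\smallsetminus\{1\}$ \emph{adapted} if the elements of $\supp\lambda(a)$ lie in distinct cosets $q\langle t\rangle$. By Lemma \ref{le:cyclic}, every non-trivial element of $P$ has an adapted power.

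\begin{lemma}\label{le:adapted}
For an adapted element $t$ the following holds:
\begin{itemize}
\item[1)] $\langle t\rangle$ is definable;
\item[2)] $a(t^j-1)\in A(t^i-1)$ if and only if $i$ divides $j$;
\item[3)] if $\beta\in\Z$ and $\beta a\in A(t-1)$, then $\beta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The centralizer $C_P(t)$ acts on $A/A(t-1)$. The stabilizer
$$
X=\{q\in C_P(t)\mid a(q-1)\in A(t-1)\}
$$
of the class of $a$ is a definable subgroup containing $t$. It fixes the non-zero image of $\lambda(a)$ in $\Z[P/\langle t\rangle]$. The group $C_P(t)/\langle t\rangle$ acts freely on the set $P/\langle t\rangle$ by right multiplication, so $X/\langle t\rangle$ is finite, say of order $k$. Being torsion-free and virtually cyclic, $X$ is cyclic. Hence $\langle t\rangle$ is the set of $k$-th powers in $X$. This proves 1).

Compose $\lambda$ with the projection of $\Z P$ onto a summand $q\Z[t^{\pm1}]$, where $q\in\supp\lambda(a)$. This gives a $\Z[t^{\pm1}]$-linear map $\mu\colon A\to\Z[t^{\pm1}]$ for which $\mu(a)$ is a non-zero integer. Applying $\mu$ we get 3) and the ``only if'' part of 2). The ``if'' part is clear.
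\end{proof}

Fix an adapted $t$ and identify $\alpha\in\Z$ with $t^\alpha$. By the lemma, addition, divisibility and $1$ are definable. Then so is multiplication, as in \cite{Robinson}. Namely, $\alpha^2+\alpha$ is the unique least common multiple $\gamma$ of $\alpha,\alpha+1$ such that $\gamma-2\alpha$ is a least common multiple of $\alpha,\alpha-1$. This defines squares, and hence products. From now on $\Z$ denotes this copy of the ring of integers.

\subsection{Interpretation of $\Z$-exponentiation}

The use of divisibility above, and of the congruence
\begin{equation}\label{eq:cong}
u^\alpha-1\equiv\alpha(u-1)\pmod{(u-1)^2}\quad\text{in }\Z[u^{\pm1}]
\end{equation}
below, follows Khelif's treatment of Baumslag--Solitar groups \cite{Khelif}; see also \cite[Section 13.1]{KMS}.

\begin{lemma}\label{le:Zaction}
Let $1\leq i\leq m$ and $V=G_i/G_{i+1}$. Suppose that the map $\alpha\mapsto s^\alpha$ is definable for some non-trivial $s\in G/G_i$. Then the map $\Z\times V\to V$, $(\alpha,c)\mapsto\alpha c$, is definable.
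\end{lemma}

\begin{proof}
Consider the following definable condition on $b,c\in V$ and $\alpha\in\Z$:
$$
\forall\nu\geq1\quad c(s^{\nu\alpha}-1)-b(s^\nu-1)\in V(s^\nu-1)^2 .
$$
By \eqref{eq:cong} and torsion-freeness, it says that $\alpha c-b\in V(s^\nu-1)$ for all $\nu\geq1$. By Lemmas \ref{le:embed} and \ref{le:cyclic} this means that $b=\alpha c$.
\end{proof}

\begin{lemma}\label{le:top}
The top $P$ is definably enumerated.
\end{lemma}

\begin{proof}
By Lemma \ref{le:Zaction} with $s=t$, the map $\alpha\mapsto\alpha a$ is definable. Let $s$ be any adapted element. We claim that
$$
q=s^\alpha\iff q\in\langle s\rangle\ \text{ and }\ a(q-1)-\alpha a(s-1)\in A(s-1)^2 .
$$
Indeed, for $q=s^\beta$ the last condition is equivalent to $(\beta-\alpha)a\in A(s-1)$, that is, to $\beta=\alpha$ by Lemma \ref{le:adapted}. So $\alpha\mapsto s^\alpha$ is definable.

The same is true for every non-trivial $s\in P$: choose $\nu\geq1$ with $s^\nu$ adapted and divide $\alpha$ by $\nu$ with remainder. Finally, $P=\langle s_1\rangle\cdots\langle s_h\rangle$, and from a word one can compute exponents $\alpha_1,\dots,\alpha_h$ such that it represents $s_1^{\alpha_1}\cdots s_h^{\alpha_h}$.
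\end{proof}

\subsection{Interpretation of the action of the group ring}\label{se:action}

Now let $A=G_m$, $Q=G/A$ and $R=\Z Q$, and \emph{assume that $Q$ is definably enumerated}. We code elements of $R$ by formal integer combinations of words. The word problem in $Q$ is decidable, so this interprets the ring $R$ in $\Z$, hence in $G$. By our assumption the inclusion $Q\to R$ is definable.

\begin{prop}\label{pr:action}
The map $A\times R\to A$, $(a,f)\mapsto af$, is definable in $G$.
\end{prop}

Call a subset of $R$ \emph{tame} if it lies in a definable set $\F$ such that the action $A\times\F\to A$ is definable. The set $Q$ is tame, because it acts by conjugation. The set $\Z$ is tame by Lemma \ref{le:Zaction}. If $\F_1$ and $\F_2$ are tame, then so are $\F_1\cup\F_2$, $\{f_1+f_2\mid f_i\in\F_i\}$ and $\{f_1f_2\mid f_i\in\F_i\}$. In particular, the set $Q+\Z$ is tame.

For $\F\subseteq R$ and $k\geq1$, let $\F^{[k]}$ consist of all $f\in R$ with the following property: for every non-zero $z\in R$ there are $f_0,l_1,\dots,l_k\in\F$ such that
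$$
f-f_0\in Rl_1+\dots+Rl_k\qquad\text{and}\qquad z\notin Rl_1+\dots+Rl_k .
$$
The next lemma is a non-commutative form of the evaluation argument in \cite[Section 14.5]{KMS}.

\begin{lemma}\label{le:closure}
If $\F$ is tame, then $\F^{[k]}$ is tame.
\end{lemma}

\begin{proof}
Enlarging $\F$, we may assume that $\F$ and its action are definable. Then $\F^{[k]}$ is definable. For $f\in\F^{[k]}$ and $a,b\in A$ we claim that $b=af$ if and only if
\begin{equation}\label{eq:test}
\forall f_0,l_1,\dots,l_k\in\F\quad\Big(f-f_0\in\sum_iRl_i\ \longrightarrow\ b-af_0\in\sum_iAl_i\Big).
\end{equation}
This condition is definable, and it clearly holds for $b=af$.

Suppose that it holds and $b\neq af$. By Lemma \ref{le:embed} there is a homomorphism $\lambda\colon A\to R$ with $z=\lambda(b-af)\neq0$. Choose $f_0,l_1,\dots,l_k$ for this $z$. By \eqref{eq:test},
$$
b-af=(b-af_0)-a(f-f_0)\in\sum_iAl_i .
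$$
Applying $\lambda$ we get $z\in\sum Rl_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:action}]
Let $\C(\ell,h,n)$ be the family of all subgroups $S\leq Q$ that can be generated by $n$ elements and have an admissible series of length $\ell$ with top of Hirsch length at most $h$. Put
$$
U(\ell,h,n)=\bigcup_{S\in\C(\ell,h,n)}\Z S\ \subseteq R .
$$
The group $Q$ belongs to one of these families. So it suffices to show that all the sets $U(\ell,h,n)$ are tame. We use lexicographic induction on $(\ell,h)$, for all $n$ at once.

Let $S\in\C(\ell,h,n)$. In each of the cases below we place $\Z S$ in a tame set that depends only on $\ell,h,n$. Then $U(\ell,h,n)$ lies in a finite union of tame sets.

\medskip\noindent
Case 1. The series of $S$ is not reduced. If $\ell=0$, then $\Z S=\Z$. If $\ell\geq1$ and a factor other than the top is trivial, then $S\in\C(\ell-1,h,n)$. If $\ell\geq1$ and the top is trivial, then the next factor is free abelian of rank at most $n$, so $S\in\C(\ell-1,n,n)$. In the last two situations induction applies.

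\medskip\noindent
Case 2. The series is reduced and $\ell=0$. Then $S=S^\circ\langle t\rangle$, where $S^\circ\in\C(0,h-1,h-1)$ is normal in $S$ and $t\neq1$. By induction the set
$$
\F=U(0,h-1,h-1)\cup(Q+\Z)
$$
is tame. Each element of $\Z S$ has the form $ft^j$, where $j\in\Z$ and $f=\sum_{i\geq0}f_it^i$ with $f_i\in\Z S^\circ$. For every positive integer $\nu$ we have
$$
f-\sum_i\nu^if_i\in R(t-\nu),\qquad \sum_i\nu^if_i\in\F,\qquad t-\nu\in\F .
$$
By Lemma \ref{le:cyclic}, $f\in\F^{[1]}$. So $\Z S$ lies in the tame set $\F^{[1]}\cdot Q$.

\medskip\noindent
Case 3. The series is reduced and $\ell\geq1$. Put $k=h+\ell(n+2)$. By induction the set
$$
\F=U(\ell,h-1,h+\ell-1)\cup(Q+\Z)
$$
is tame. We show that $\Z S\subseteq\F^{[k]}$. Let $f=\sum\alpha_qq\in\Z S$ and $0\neq z\in R$. Apply Proposition \ref{pr:subgroups} to $S$ and
$$
E=S\cap\{q^{-1}q'\mid q,q'\in\supp z,\ q\neq q'\}.
$$
We get subgroups $H=\langle y_1,\dots,y_k\rangle$ and $K\leq S^\circ$ with $H\cap E=\emptyset$ and $S=HK=KH$. The series induced on $K$ shows that $K\in\C(\ell,h-1,h+\ell-1)$.

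Put $l_i=y_i-1\in\F$. Then $L=\sum Rl_i$ is the kernel of $R\to\Z[Q/H]$. The elements of $\supp z$ lie in distinct cosets $qH$, so $z\notin L$. For each $q\in\supp f$ choose $q_0\in K\cap qH$. Then $f_0=\sum\alpha_qq_0$ lies in $\Z K\subseteq\F$, and $f-f_0\in L$. Thus $f\in\F^{[k]}$, and this set is tame by Lemma \ref{le:closure}.
\end{proof}

\subsection{Proof of Theorems \ref{th:free} and \ref{th:main}}\label{se:proof}

By Proposition \ref{pr:criterion} it suffices to show that $G$ is definably enumerated. We use induction on $m$. The group $Q=G/A$, where $A=G_m$, is definably enumerated: by Lemma \ref{le:top} if $m=1$, and by induction if $m>1$. So the action of $R=\Z Q$ on $A$ is definable by Proposition \ref{pr:action}.

We first evaluate the words $w$ with $w(\bar x)\in A$. The module $A$ embeds into a free module of finite rank over an Ore domain. So it has a finite maximal $R$-independent subset $a_1,\dots,a_r$. Hence there are $s,f_1,\dots,f_r\in R$ with $s\neq0$ and
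$$
w(\bar x)\,s=a_1f_1+\dots+a_rf_r .
$$
Since the word problem in $G$ is decidable, such elements can be computed from $w$ by search. As $A$ is torsion-free, $w(\bar x)$ is the only $c\in A$ with $cs=\sum a_jf_j$. So the map $w\mapsto w(\bar x)$ is definable on these words.

Now we pass to arbitrary words. The non-trivial solvable group $Q$ has a non-trivial abelian normal subgroup. Fix $y\in G$ whose image is a non-trivial element of this subgroup. Then
$$
\kappa(g)=[y,y^g]\in A\qquad\text{for all }g\in G .
$$
Let $c\in A$ and $u=y^g$. Then $y^{gc}=uc'$, where $c'\in A$ equals $c(1-\bar u)$ in the module notation. Since $[y,uc']=[y,c'][y,u]^{c'}$, we get
$$
\kappa(gc)-\kappa(g)=c(1-\bar u)(1-\bar y).
$$
Here $\bar u\neq1$ and $\bar y\neq1$, so the right-hand side vanishes only for $c=0$. Hence $g$ is determined by the pair $(\bar g,\kappa(g))$.

Let $w_y$ be a word representing $y$. For any word $w$, the word $w'=[w_y,w_y^{\,w}]$ represents an element of $A$, and
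$$
g=w(\bar x)\iff gA=w(\bar x)A\ \text{ and }\ \kappa(g)=w'(\bar x).
$$
Both conditions on the right are definable. This proves the first statement of Theorem \ref{th:main}.

In a non-abelian rigid group the last non-trivial term is a torsion-free module over the group ring of an infinite group. So it has infinite rank as an abelian group, and the group is not polycyclic. On the other hand, an abelian group is stable, so it does not interpret the ring $\Z$. This proves the second statement. The groups $S_{n,d}$ are rigid \cite{MR}, so Theorem \ref{th:free} follows. \qed

\subsection{Proof of Theorem \ref{th:magnus}}

\begin{lemma}\label{le:finite}
Let $G$ be finitely generated, and let $G_0$ be a non-polycyclic normal subgroup of finite index. Suppose that $G_0$ has an admissible series $G_0\geq G_1\geq\dots\geq G_{m+1}=1$ whose terms are normal in $G$, and that $G/G_i$ acts faithfully on $G_i/G_{i+1}$ for $1\leq i\leq m$. Then $G$ is regularly bi-interpretable with $\Z$.
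\end{lemma}

\begin{proof}
Suppose that $i\geq1$, the subgroup $G_{i+1}$ is definable in $G$, and $V=G_i/G_{i+1}\neq1$. By Lemma \ref{le:terms}, $V$ has finite index in the centralizer in $G/G_{i+1}$ of any of its non-trivial elements. By faithfulness, $V$ is then the centralizer of a finite subset of $V$. So $G_i$ is definable. By descending induction, $G_1$ is definable.

Write $G_0/G_1=\langle s_1\rangle\cdots\langle s_h\rangle$. Let $e=[G:G_0]$, let $X$ be the set of $e$-th powers in $G/G_1$, and put $Y_j=\{1,s_j,\dots,s_j^{e-1}\}$. Then $X\subseteq G_0/G_1$ and $\langle s_j\rangle\subseteq XY_j$, so
$$
G_0/G_1=XY_1\cdots XY_h .
$$
Thus $G_0$ is definable in $G$. By Section \ref{se:proof} it is definably enumerated. A word in the generators of $G$ can be effectively rewritten as a word in the generators of $G_0$ followed by one of $e$ fixed coset representatives. So $G$ is definably enumerated and has decidable word problem, and Proposition \ref{pr:criterion} applies.
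\end{proof}

Now let $G=F/N^{(d)}$. Choose a normal subgroup $F_0\geq N$ of finite index in $F$ with $F_0/N$ poly-$\Z$. Put $G_0=F_0/N^{(d)}$ and $G_i=N^{(i-1)}/N^{(d)}$ for $1\leq i\leq d+1$.

By the Magnus embedding \cite{Magnus}, $N^{(i-1)}/N^{(i)}$ embeds into a free module over $\Z[F_0/N^{(i-1)}]$. By induction on $i$, this ring is a domain and the series is admissible. The Auslander--Lyndon theorem \cite{AL} says that for a non-trivial normal subgroup $L$ of a non-abelian free group $F$, the group $F/L$ acts faithfully on $L/[L,L]$. This gives the faithfulness required in Lemma \ref{le:finite}.

If $d\geq2$ or $F/N$ is infinite, then $G_d$ is a non-zero torsion-free module over the group ring of the infinite group $G_0/G_d$. So $G_0$ is not polycyclic, and the lemma applies. Otherwise $G$ is finitely generated and virtually abelian. Then it is interpretable in $\langle\Z;+\rangle$, hence stable, and it does not interpret the ring $\Z$. \qed

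\section{Applications and open problems}

Lemma \ref{le:finite} also applies to wreath products, since the base group is a free module.

\begin{cor}\label{co:wreath}
Let $P$ be an infinite virtually polycyclic group and let $m,r_1,\dots,r_m\geq1$. Then $\Z^{r_m}\wre(\cdots\wre(\Z^{r_1}\wre P)\cdots)$ is regularly bi-interpretable with $\Z$.
\end{cor}

For $m=1$ and $P$ free abelian this is the bi-interpretability theorem of \cite{KMO}.

\begin{theorem}
Let $G$ be any of the groups shown above to be bi-interpretable with $\Z$, for instance $G=S_{n,d}$ with $n,d\geq2$. Then the following holds:
\begin{itemize}
\item[1)] $G$ is rich, QFA, and first-order rigid.
\item[2)] $G$ is prime, atomic and homogeneous.
\item[3)] A relation on $G$ is $0$-definable if and only if it is arithmetical and invariant under automorphisms. In particular, finitely generated subgroups are uniformly definable, and the set of bases of $S_{n,d}$ is $0$-definable.
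\item[4)] The groups elementarily equivalent to $G$ are, up to isomorphism, exactly the groups $\Gamma(\widetilde\Z)$ with $\widetilde\Z\equiv\Z$. Here $\Gamma$ is the interpretation of $G$ in $\Z$ on codes of words.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Phi$ be the formula from Proposition \ref{pr:criterion}. Richness follows from bi-interpretability with $\Z$ by \cite[Section 4]{KMS}. The sentence $\exists\bar y\,\Phi(\bar y)$ characterizes $G$ among finitely generated groups. This gives 1).

The orbit of a tuple $\bar w(\bar x)$ under $\operatorname{Aut}(G)$ is defined by $\exists\bar y\,(\Phi(\bar y)\wedge\bar z=\bar w(\bar y))$. So $G$ is homogeneous and atomic, hence prime. This gives 2).

An arithmetical relation is defined by some formula $\theta(\bar z,\bar x)$, because $G$ is definably enumerated. If the relation is invariant, it is also defined by $\exists\bar y\,(\Phi(\bar y)\wedge\theta(\bar z,\bar y))$. The converse follows by translation through $\Gamma$. The relation $z\in\langle z_1,\dots,z_k\rangle$ is invariant and computably enumerable, and the bases of $S_{n,d}$ form one orbit. This gives 3).

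Statement 4) is a general consequence of regular bi-interpretability, due to Daniyarova and Myasnikov \cite{DM}; see also \cite[Section 2]{KM}.
\end{proof}

Our proof uses both the polycyclic top and the torsion-freeness of the modules. It does not classify the finitely generated metabelian groups that are bi-interpretable with $\Z$, and it leaves the following questions open.

\begin{problem}
For which infinite finitely generated groups $Q$ is $\Z\wre Q$ bi-interpretable with $\Z$? Is this so when $Q$ is free of rank $2$?
\end{problem}

Theorem \ref{th:magnus} covers the free polynilpotent groups $F/\gamma_c(F)^{(d)}$ with $c\geq2$ and $d\geq1$, but not all the others.

\begin{problem}
Is every non-nilpotent free polynilpotent group of finite rank bi-interpretable with $\Z$? In particular, is this true for $F/\gamma_3(F'')$?
\end{problem}

\end{document}
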